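\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathbf I}
\newcommand{\HH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Smooth Calibration, Memory, and Recall:\\ The Optimal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foster and Hart proved that smooth calibration is attainable by a deterministic stationary procedure with finite recall and a finite grid of forecasts. We determine, up to logarithmic factors, how much such a procedure must remember. For accuracy $\eps$ in dimension $m\ge2$ the answer is $\eps^{-(m-1)}$ bits, however slowly the procedure is allowed to converge. The optimal recall, on a grid of the optimal size $\eps^{-m}$, has the same order. We also show that the forecaster need not recall his own forecasts. The last $O(\eps^{-m}\log^*(1/\eps))$ actions suffice, with one more logarithm when $m=2$, and $\Omega(\eps^{-m})$ actions are necessary. As a consequence, smooth calibrated learning yields Nash dynamics with finite recall, and not only with finite memory.
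\end{abstract}

\section{Introduction}

How much does a good forecaster have to remember? He is \emph{smoothly calibrated} if, on the days when his forecast was near any given value, his errors average out to almost zero. Foster and Hart (2018) showed that this can be guaranteed without randomizing, and hence also when the forecasts leak to an opponent. Their procedure uses a finite grid, and applies one fixed rule to the forecasts and actions of the last $R$ periods.

That theorem leaves two questions. The first is how large $R$, or more generally the memory, must be. The second is whether the forecaster must recall his own forecasts. This matters in games, where forecasts are not part of the observed play, so that their procedure gives dynamics with finite memory but not with finite recall.

We answer both. Let the forecasts be $m$-dimensional and the required accuracy be $\eps$. The natural approach keeps track of the errors in each of about $\eps^{-m}$ cells. We show that it is enough to keep track of them on a few walls that confine a fixed point, and that nothing substantially smaller will do. The memory needed is thus an \emph{area}, about $\eps^{-(m-1)}$. A forecaster who sees only the recent actions can also be smoothly calibrated, but the window he needs is a \emph{volume}, about $\eps^{-m}$. Up to logarithms, recalling one's own forecasts saves exactly one factor of $1/\eps$.

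Section \ref{s:model} states the results. Sections \ref{s:walls} and \ref{s:window} construct the procedures. Sections \ref{s:recall} and \ref{s:memory} prove the lower bounds; the one on memory is the main technical contribution. Section \ref{s:nash} deals with Nash dynamics.

\subsection{Literature}

Calibration is attainable with randomization (Foster and Vohra 1998) but not without it (Oakes 1985). Kakade and Foster (2004) obtained \emph{weak} calibration deterministically, by a fixed-point argument; see also Vovk (2007) and Foster and Hart (2021). Later quantitative work concerns running time (Hazan and Kakade 2012) or the number of periods. For binary actions, the optimal cumulative smooth calibration error is of order $\sqrt T$ (Qiao and Zheng 2024; Arunachaleswaran et al.\ 2025; Ji and Gu 2026). Such finite-horizon lower bounds do not bound the memory, since an automaton may take a time exponential in its memory to converge.

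The closest work on memory is that of Mannor, Shamma, and Arslan (2007). They show that exponential averaging is weakly calibrated for binary actions; with more actions they need assumptions on the sequence. Our lower bound shows that no comparably small memory works in general. Bounded recall is studied by Lehrer and Solan (2009) for approachability and by Schneider and Vodrahalli (2024) for regret. Srinivas et al.\ (2022) and Peng and Rubinstein (2023) prove memory bounds for prediction with experts. We know of no earlier optimal memory or recall bound for deterministic calibration in dimension $m\ge2$.

Several of our tools are borrowed. Charging an error, after the action is seen, to a suitable nearby grid point is due to Arunachaleswaran et al.\ (2025). Bisection for fixed points, and vector fields that hide a fixed point at the end of a path, come from Hirsch, Papadimitriou, and Vavasis (1989) and Chen and Deng (2008). The walls and the safe positions below are modeled on the two sides of the cops-and-robber game of Seymour and Thomas (1993). Section \ref{s:window} combines Vovk's kernel method with markers in the spirit of Krieger (1982), computed as in Cole and Vishkin (1986) and Mehlhorn, Sundar, and Uhrig (1997).

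\section{Calibration: Model and Result}\label{s:model}

\subsection{The Calibration Game}

Let $C\subset\R^m$ be compact and convex with nonempty interior, and let $A\subseteq C$. In period $t$ the C-player announces a forecast $c_t\in C$, and then the A-player picks an action $a_t\in A$. All procedures of the C-player in this paper are deterministic. Their guarantees hold for every sequence of actions, so they are all leaky in the sense of Foster and Hart.

A procedure has \emph{memory} $M$ if it is implemented by an automaton with a set $\cS$ of at most $2^M$ states. The state determines the forecast, and the state and the action determine the next state. A procedure is \emph{stationary with recall} $R$ if, for $t>R$, the forecast $c_t$ is a fixed function of $(c_s,a_s)_{t-R\le s<t}$. It has \emph{action recall} $R$ if $c_t$ is a fixed function of $(a_s)_{t-R\le s<t}$ alone.

\subsection{Smooth and Weak Calibration}

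Fix $0<L<\infty$. A \emph{smoothing function} is a map $\Lambda:C\times C\to[0,1]$ that is $L$-Lipschitz in its first argument and satisfies $\Lambda(c,c)=1$. Put
\[
K_T^\Lambda:=\frac1T\sum_{t=1}^T\frac{\|\sum_{s\le T}\Lambda(c_s,c_t)(a_s-c_s)\|}{\sum_{s\le T}\Lambda(c_s,c_t)},\qquad K_T^*:=\sup_\Lambda K_T^\Lambda .
\]
A procedure is \emph{$(\eps,L)$-smoothly calibrated} if there is $T_0$ such that $K_T^*\le\eps$ for all $T>T_0$ and all sequences of actions.

A \emph{test} is a $1$-Lipschitz map $w:C\to\R^m$ with $\|w\|\le1$. The weak calibration score is
\[
W_T:=\sup_{w}\frac1T\sum_{t=1}^Tw(c_t)\cdot(a_t-c_t).
\]
Throughout, the constants in $O$, $\Omega$, and $\Theta$ depend only on $C$, $A$, and $L$, and $\eps$ is small. Foster and Hart compare the two scores with a square-root loss. We need a linear comparison.

\begin{lemma}\label{l:equiv}
$K_T^*=\Theta(W_T)$.
\end{lemma}

\begin{proof}
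Each numerator in $K_T^\Lambda$ is at most $\max\{1,L\}\,TW_T$. Partition $C$ into $O(1)$ pieces of diameter at most $1/(2L)$. The $t$-th denominator is at least half the number of forecasts in the piece containing $c_t$. The reciprocals of the denominators therefore sum to $O(1)$, and $K_T^*=O(W_T)$.

Conversely, let $f$ be $\min\{1/2,L\}$ times a coordinate of a test. The constant $1$ and $\Lambda_\pm(c',c):=1-[f(c')-f(c)]_\pm$ are smoothing functions, and for every $t$
\[
f(c_s)=f(c_t)\cdot1-\Lambda_+(c_s,c_t)+\Lambda_-(c_s,c_t).
\]
Multiply by $a_s-c_s$ and sum over $s$. Since the denominators are at most $T$, averaging over $t$ gives $\|\sum_sf(c_s)(a_s-c_s)\|\le3TK_T^*$.
\end{proof}

We may thus work with $W_T$, and ignore constant factors in $\eps$. We will use the following standard fact: for every continuous $F:C\to\R^m$ there is $c\in C$ with
\begin{equation}\label{e:fix}
F(c)\cdot(a-c)\le0\quad\text{for all }a\in C.
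\end{equation}
Indeed, take a Brouwer fixed point of the map that sends $c$ to the projection of $c+F(c)$ on $C$.

\subsection{Result}

We write $\log^*$ for the iterated logarithm.

\begin{theorem}\label{t:upper}
Let $m\ge2$. For each of the following properties there is a deterministic $(\eps,L)$-smoothly calibrated procedure that has this property and whose forecasts lie on a grid of $O(\eps^{-m})$ points:
\begin{itemize}
\item[(a)] memory $O(\eps^{1-m}\log^2(1/\eps))$;
\item[(b)] stationarity with recall $O(\eps^{1-m}\log^2(1/\eps))$;
\item[(c)] action recall $O(\eps^{-m}\log^*(1/\eps))$ when $m\ge3$, and\\ $O(\eps^{-2}\log(1/\eps)\log^*(1/\eps))$ when $m=2$.
\end{itemize}
\end{theorem}

None of the exponents can be lowered.

\begin{theorem}\label{t:lower}
Let $m\ge2$, and let $A$ contain $m+1$ affinely independent points. Every deterministic $(\eps,L)$-smoothly calibrated procedure satisfies the following, whatever its $T_0$.
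\begin{itemize}
\item[(a)] If it has memory $M$, then $M=\Omega(\eps^{1-m}/\log^{3m-1}(1/\eps))$.
\item[(b)] If it is stationary with recall $R$ and uses a finite grid $D$, then $R\log|D|=\Omega(\eps^{1-m}/\log^{3m-1}(1/\eps))$.
\item[(c)] If it has action recall $R$, then $R=\Omega(\eps^{-m})$.
\item[(d)] It uses $\Omega(\eps^{-m})$ distinct forecasts.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.} \emph{(a)} The assumption on $A$ only says that $m$ is the true dimension of the problem. It covers probability forecasts on $m+1$ outcomes.

\emph{(b)} The grid must appear in (b). With a fine enough grid, the whole state can be written into the low-order digits of one forecast, giving $R=1$.

\emph{(c)} We do not determine the logarithmic factors, including the factor $\log^*$.

\emph{(d)} Dimension $m=1$ is easy. Take the rule $c_{t+1}=c_t+\eps(a_t-c_t)$ of Mannor, Shamma, and Arslan (2007). If $F$ is a primitive of a test $w$, then $w(c_t)(a_t-c_t)=(F(c_{t+1})-F(c_t))/\eps+O(\eps)$, which telescopes. Rounding to precision $\eps^2$ gives memory $O(\log(1/\eps))$. Truncating the average gives action recall $O(\eps^{-1}\log(1/\eps))$.

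\section{Procedures with Small Memory}\label{s:walls}

The idea is to locate a solution of (\ref{e:fix}) by bisection, and to record errors only on the bisecting walls. When the label of an outer wall changes, we forget everything inside it. Outer walls change so much more slowly than inner ones that this is harmless.

\begin{proof}[Proof of Theorem \ref{t:upper}(a),(b)]
\emph{(i) Walls.} Enclose $C$ in a cube $B_0$ of side $2^h\eps=O(1)$, divided into cells of side $\eps$. Suppose that the vertices carry labels $b_v\in\R^m$. Call a cell $Q$ \emph{solved} if there is a witness $c\in Q\cap C$ such that, for every $a\in C$, some vertex $v$ of $Q$ satisfies $b_v\cdot(a-c)\le0$. Call a box with labeled boundary vertices \emph{forced} if, however its interior vertices are labeled, it contains a solved cell.

The cube $B_0$ is always forced: apply (\ref{e:fix}) to the multilinear interpolation of the labels. If we bisect a forced box and label the dividing wall arbitrarily, then one of the halves is forced. Otherwise labelings of the two halves without a solved cell could be combined.

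Bisect $H:=mh$ times, cycling through the coordinates and always keeping the first forced half. This gives boxes $B_0\supset\dots\supset B_H$, where $B_H$ is a solved cell. Let $V_0$ be the set of boundary vertices of $B_0$, and $V_j$ the set of interior vertices of $B_{j-1}$ on its dividing wall. Then $B_j$ depends only on the labels of $V_0,\dots,V_j$. The walls shrink geometrically, so $\sum_j|V_j|=O(\eps^{1-m})$.

\emph{(ii) The procedure.} Put $k:=\lceil\eps^{-2}\rceil$ and $N_j:=\lceil\eps^{-m-2}\rceil^{H-j}$. Each $v\in V_j$ has an \emph{account}, consisting of its label $b_v$, a vector $d_v$, and a counter, all initially zero.

In period $t$, forecast a point of $B_H\cap C$ that is fixed in advance for each cell. Let $c$ be a witness for $B_H$. After observing $a_t$, choose a vertex $v$ of $B_H$ with $b_v\cdot(a_t-c)\le0$, and \emph{charge} the period to $v$. That is, add to $d_v$ a vector $e_t\in\eps\mathbb Z^m$ within $O(\eps)$ of $a_t-c$.

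Every $N_j$ charges to $v\in V_j$ form a \emph{batch}. When a batch ends, add $d_v$ to $b_v$ and set $d_v=0$. If this was the $k$-th batch, close the account and open a new one at $v$. In either case, erase all accounts on $V_{j+1},\dots,V_H$, and recompute these walls with new accounts.

An account takes $O(\log(kN_0))=O(\log^2(1/\eps))$ bits, and the accounts determine the walls. This gives the bound on memory.

\emph{(iii) The score.} The forecasts charged to an account are within $O(\eps)$ of its vertex. Hence
\[
TW_T\le O(\eps T)+\sum_{\text{accounts}}\Big\|\sum_{t\text{ charged to it}}e_t\Big\|.
\]
Consider a closed account on $V_j$, and let $\rho N_j$ be the largest norm reached by its label. At the end of each batch, $b_v\cdot d_v\le O(\eps N_j)\|b_v\|$ and $\|d_v\|=O(N_j)$. Expanding $\|b_v+d_v\|^2$ gives $\rho^2\le k\,O(\eps\rho+1)$, so $\rho=O(1/\eps)$. The account therefore contributes $O(\eps)$ for each of its $kN_j$ periods.

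The accounts erased at the end of a batch on $V_j$ hold $O(\eps^{1-m}kN_{j+1})=O(\eps N_j)$ charges in all. This is $O(\eps)$ for each period of that batch. The accounts still open at time $T$ hold a bounded number of charges. Thus $W_T=O(\eps)$ for all large $T$, which proves (a).

\emph{(iv) From memory to recall.} Let the state consist of $M$ bits. Replace each grid point by three distinct points of $C$ within distance $\eps$, representing the symbols $\#,0,1$; different grid points get different copies. Divide time into frames of $M+1$ periods. During each frame, use the choice of copy to write $\#$ followed by the state at the start of the frame.

Any $2(M+1)$ consecutive periods contain a whole frame. Reading its state and replaying the subsequent actions recovers the current state and the next symbol to be written. This proves (b).
\end{proof}

\section{Procedures That Recall Only Actions}\label{s:window}

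A procedure that is restarted from time to time can recompute its own forecasts from the actions since the last restart. The difficulty is that the restart times must themselves be read off the actions. This is impossible when the actions are periodic, but then they can be predicted.

We use the following result (Cole and Vishkin 1986; Goldberg, Plotkin, and Shannon 1988). In a disjoint union of directed paths that is properly colored with $q$ colors, a maximal independent set can be selected by a fixed rule that decides each vertex from the colors within $O(\log^*q)$ steps of it.

\begin{proof}[Proof of Theorem \ref{t:upper}(c)]
\emph{(i) The basic procedure.} Rescale so that $C\subset(0,\pi)^m$. Let $\Psi(c)$ be the vector with entries $\cos(k\cdot c)/\sqrt{1+\|k\|^2}$ and $\sin(k\cdot c)/\sqrt{1+\|k\|^2}$, for $k\in\mathbb Z^m$ with $\|k\|_\infty\le1/\eps$. Then $V:=\|\Psi(c)\|^2$ is $O(\eps^{2-m})$ for $m\ge3$, $O(\log(1/\eps))$ for $m=2$, and $O(1)$ for $m=1$.

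Extend a test $w$ to a $2\pi$-periodic function with bounded norm and Lipschitz constant. Convolve it with a product Jackson kernel, which is a probability density that is a trigonometric polynomial of degree at most $1/\eps$ and has first absolute moment $O(\eps)$. The result is within $O(\eps)$ of $w$ and has bounded gradient. By Parseval's identity it equals $\Gamma\Psi(c)$ for a matrix $\Gamma$ of Frobenius norm $O(1)$.

Put $S_t:=\sum_{s<t}(a_s-c_s)\Psi(c_s)^\top$, and choose $c_t$ by (\ref{e:fix}) with $F(c)=S_t\Psi(c)$. In the Frobenius norm, $\|S_{t+1}\|^2\le\|S_t\|^2+O(V)$. Let $N$ be the least power of $2$ that is at least $V/\eps^2$. Then, for every $t$ and every test $w$,
\begin{equation}\label{e:basic}
\sum_{s\le t}w(c_s)\cdot(a_s-c_s)=O(\sqrt{Vt}+\eps t)=O(\eps(t+N)).
\end{equation}

\emph{(ii) Markers.} Pad the past with a constant action. Let $\hat a_t$ be $a_t$ rounded to an $\eps$-grid of $C$ with $O(\eps^{-m})$ points, and put $u_t:=(\hat a_{t-N},\dots,\hat a_{t-1})$. Call $t$ \emph{periodic} if $u_t=u_{t-p}$ for some $1\le p<N$. Nonperiodic times that are less than $N$ apart have different words $u_t$.

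Let $\mathcal M_0$ be the set of nonperiodic times. Suppose that the elements of $\mathcal M_i$ are at least $2^i<N$ apart, and join those that are less than $2^{i+1}$ apart. This gives a union of paths, properly colored by the words. Let $\mathcal M_{i+1}$ be the maximal independent set selected by the rule above.

The elements of $\mathcal M_{\log_2N}$ are the \emph{markers}. They are at least $N$ apart, and every nonperiodic time is within $\sum_i2^{i+1}<2N$ of one. Whether $s$ is a marker is a shift-invariant function of the actions within distance $d$ of $s$, where
\[
d=N+\sum_iO(2^i\log^*(1/\eps))=O(N\log^*(1/\eps)).
\]

\emph{(iii) The procedure.} Call $t$ a \emph{break} if it is nonperiodic and the preceding $N$ times are periodic. Call $t$ a \emph{restart} if it is a break or if $t-d-1$ is a marker. This can be decided before period $t$, and there are $O(1+T/N)$ restarts up to $T$.

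If there is a restart in $[t-d-5N,t]$, take the latest one, and forecast as the basic procedure started there would, rounded to the grid.

Otherwise there is no marker in $[t-2d-5N-1,t-d-1]$, so the $N$ times ending at $t-d-2N-1$ are periodic. There has been no break since, so all later times up to $t$ are periodic too. Forecast $\hat a_{t-p}$, where $p\geq 1$ is least such that $u_t=u_{t-p}$.

This rule has action recall $O(N\log^*(1/\eps))$.

\emph{(iv) The score.} The periods of the first kind split into runs that begin at restarts. By (\ref{e:basic}) they contribute $O(\eps(T+N))$ to $TW_T$.

Let $t$ be of the second kind. If $t+1$ is periodic, say $u_{t+1}=u_{t+1-p'}$, then
\[
\hat a_t=\hat a_{t-p'}=\hat a_{t-p'-p}=\hat a_{t-p},
\]
and the error is at most $\eps$. If it is not, then $t+1$ is a break, and this happens $O(1+T/N)$ times. Hence $W_T=O(\eps)$ for $T\ge N$.
\end{proof}

\section{Lower Bounds on Recall and on the Grid}\label{s:recall}

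From now on $m\ge2$, and the A-player uses only a set $A_0\subseteq A$ of $m+1$ affinely independent actions. After a translation and a dilation, $\operatorname{conv}A_0$ contains the ball of radius $6\sqrt m$ around the origin. By Lemma \ref{l:equiv} we may assume that $W_T\le\eps$ for all large $T$.

\subsection{Flows and Fields}

For odd $n$, divide $[-1,1]^m$ into $n^m$ \emph{cubes}. The \emph{entrance} is the cube at the center of one fixed facet. A \emph{flow} assigns an integer flux in $[-2,2]$ to each oriented face between two cubes, antisymmetrically. One unit enters through the outer face of the entrance, and nothing crosses the rest of the boundary. The net inflow is $1$ at one cube, the \emph{sink}, and $0$ at all others. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:field}
Every flow can be assigned an $O(n)$-Lipschitz field $G:\R^m\to\R^m$ with $\|G\|\le1$, and with $\|G\|=1$ outside the sink, such that:
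\begin{itemize}
\item outside $[-1,1]^m$ it does not depend on the flow, and outside $[-3,3]^m$ it equals $-c/\|c\|$;
\item on a cube other than the sink it depends only on the fluxes through the faces of that cube, and it equals a fixed vector $g_0$ if they all vanish.
\end{itemize}
\end{lemma}

Let $\pi$ be the projection on the ball of radius $3\sqrt m$. For $c$ outside the sink and within a bounded distance of $C$, put $\mu(c):=\pi(c)+G(c)$. Then
\begin{equation}\label{e:mu}
\mu(c)-c=\sigma(c)G(c),\qquad 1\le\sigma(c)=O(1).
\end{equation}
The ball of radius $2$ around $\mu(c)$ lies in $\operatorname{conv}A_0$. So the lottery on $A_0$ with mean $\mu(c)$ gives every action probability at least some constant $p_0\in(0,1/2]$. Let $a(c)\in A_0$ maximize $a\cdot G(c)$. By (\ref{e:mu}), $(a(c)-c)\cdot G(c)\ge1$.

\subsection{The Bounds}

\begin{proof}[Proof of Theorem \ref{t:lower}(d)]
Fix $\theta$ in the unit ball, and let $a_t$ maximize $a\cdot(\theta-c_t)$ over $A_0$. Then $(\theta-c_t)\cdot(a_t-c_t)\ge\|\theta-c_t\|$. A constant multiple of $c\mapsto\theta-c$ is a test, so some forecast is within $O(\eps)$ of $\theta$. Comparing volumes gives the result.
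\end{proof}

For action recall, the A-player follows a random field whose sink lies at the end of a long path. He reveals the path only as the forecaster approaches it.

\begin{proof}[Proof of Theorem \ref{t:lower}(c)]
Let $\kappa$ be a large odd constant, and let $n=\Theta(1/\eps)$ be an odd multiple of $\kappa$ such that $n\eps$ is a sufficiently small constant. Group the cubes into boxes of $\kappa^m$ cubes each. Choose distinct boxes $Q_1,\dots,Q_H$, with $H=\Omega(n^m)$, such that consecutive ones share a face and $Q_1$ contains the entrance $p_1$.

For $s\ge2$ choose independent uniform cubes $p_s$ in $Q_s$. Send one unit from each $p_s$ to $p_{s+1}$, adjusting one coordinate at a time. Each face is crossed at most twice, so this is a flow with sink $p_H$. Let $G$ be its field. The fluxes of a cube in $Q_s$ are determined by $p_{s-1},p_s,p_{s+1}$. They vanish unless the cube shares a coordinate with one of these three.

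The A-player first plays $R$ fixed actions, and then proceeds as follows for $T:=\lfloor H/3\rfloor$ periods. Suppose that he has so far looked at $p_1,\dots,p_q$; initially $q=1$.
\begin{itemize}
\item If $c_t$ lies in a box $Q_s$ with $s\ge q+2$, he plays the action in $A_0$ that maximizes $a\cdot g_0$. Conditionally on the past, $G(c_t)=g_0$ with probability at least $1-3m/\kappa$.
\item Otherwise he looks at $p_{q+1}$ and $p_{q+2}$. This determines $G(c_t)$, and he plays $a(c_t)$.
\end{itemize}
For large $\kappa$, the expectation of $G(c_t)\cdot(a_t-c_t)$ is at least $1/2$ in each of the $T$ periods. Fix a realization in which the sum is at least $T/2$, and repeat these $R+T$ actions forever.

The procedure has action recall $R$, so it makes the same $T$ forecasts in every repetition. A constant multiple of $G/n$ is a test. Therefore
\[
T/2-O(R)\le O(n\eps)(T+R),
\]
and $R=\Omega(T)=\Omega(\eps^{-m})$.
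\end{proof}

\section{Lower Bound on Memory}\label{s:memory}

A \emph{position} is a set $F$ of cubes together with fluxes on their faces. A cube outside $F$ is \emph{feasible} if it is the sink of some flow that agrees with the position. The position is \emph{safe} if more than half of all cubes are feasible. The empty position is safe, and so is any restriction of a safe position. The next lemma, proved in the Appendix, is the source of the exponent $m-1$.

\begin{lemma}\label{l:safe}
There is $\gamma_m>0$ such that, for large $n$, every safe position on at most $\gamma_mn^{m-1}$ cubes can be extended to any one additional cube and remain safe.
\end{lemma}

The idea of the lower bound is as follows. By Lemma \ref{l:safe}, the A-player can keep the field fixed at about $n^{m-1}$ recently visited places. At each of them he adds a random sideways push. The errors then contain more randomness than a small automaton can store, so many different error patterns lead to the same state. He can choose among them so as to agree with one fixed test.

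The difficulty is that the automaton may work on many time scales at once, possibly as many as $M$. We therefore exploit all scales with a single test, and we show that they all draw on the same $M$ bits.

We write $\HH$ for entropy and $\II$ for mutual information, with natural logarithms.

\begin{proof}[Proof of Theorem \ref{t:lower}(a),(b)]
Part (b) follows from (a): on actions in $A_0$, such a procedure is an automaton with at most $2((m+1)|D|)^R$ states. We prove (a).

\medskip\noindent\emph{(i) Preliminaries.} Put $\ell:=\log n$, where $n=\Theta(\eps^{-1}\log^{-3}(1/\eps))$ is odd and $\eps n\ell^3$ is a sufficiently small constant. We will show that $M=\Omega(n^{m-1}/\ell^2)$, which is the assertion. We may assume that $M\le n^{m-1}$, and that all states are reachable by actions in $A_0$.

Let $\delta:=\delta_0/n$ for a small constant $\delta_0$. For $v\in\delta\mathbb Z^m$ put $\varphi_v(c):=\prod_i[1-|c_i-v_i|/\delta]_+$. Let $V$ be the set of those $v$ for which $\varphi_v$ does not vanish on $C$, so that $N:=|V|=\Theta(n^m)$. Call $v$ and $v'$ \emph{neighbors} if $\|v-v'\|_\infty\le\delta$; this includes $v=v'$. Let $v_t$ be a point of $V$ nearest to $c_t$. Then $\varphi_{v_t}(c_t)\ge2^{-m}$, and every $v$ with $\varphi_v(c_t)>0$ is a neighbor of $v_t$.

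For an interval $I$ of periods, the \emph{debt} at $v$ is
\[
D_v(I):=\sum_{t\in I}\varphi_v(c_t)(a_t-v),
\]
and the \emph{load} at $v$ is $\sum_{t\in I}\varphi_v(c_t)$. For every path of the automaton and all $z_v\in[-1,1]^m$,
\begin{equation}\label{e:cycle}
\sum_vz_v\cdot D_v(I)\le\eta|I|+O(|\cS|),\qquad\text{where }\eta=O(\eps n)+1/n+O(\delta).
\end{equation}
Indeed, $\sum_vz_v\varphi_v$ is bounded and $O(n)$-Lipschitz. Any cycle of the automaton can be repeated forever, so it contributes at most $\eta$ per period. A path decomposes into cycles and fewer than $|\cS|$ further steps.

Let $k=\Theta(n^{m-1})$ be a multiple of $4$ with $2^{m+2}k\le\gamma_mn^{m-1}$. Let $\alpha:=\lceil\log N\rceil$ and $\beta:=\lceil\beta_0\ell\rceil$, where $\beta_0$ is a large constant. Until the last lines of the proof, the implicit constants do not depend on $\beta_0$. Put
\[
\tau_j:=k\beta^j,\qquad r_j:=2^{-m}\beta^j,\qquad\theta_0:=1,\qquad\theta_j:=\beta^{j+2}\ \ (j\ge1).
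\]
Let $h\ge2$ be least such that $\beta^{h-1}\ge n|\cS|$. Then $h=O(M+\ell)$.

\medskip\noindent\emph{(ii) The strategy of the A-player.} The \emph{clock} is an i.i.d.\ sequence $J_t\in\{-1,0,\dots,h\}$ with $\Pr(J_t\ge j)=1/\tau_j$ for $0\le j\le h$. Play stops at the first $T$ with $J_T=h$, so $\E T=\tau:=\tau_h$. Cutting after every $t$ with $J_t\ge j$ divides $[1,T]$ into \emph{$j$-blocks}. Their expected number is $\tau/\tau_j$. A $j$-block is \emph{short} if its length is at most $\alpha\tau_j$.

The A-player keeps a list of \emph{pins}. A pin consists of a level $j\in\{0,\dots,h\}$, a location $v\in V$, a sign $b=\pm1$, and fluxes on the faces of the at most $2^m$ cubes within sup-distance $3\delta$ of $v$. Together the pins always form a safe position. So they determine $G$, as a unit vector, within $3\delta$ of each pin. Let $u(v)$ be a unit vector orthogonal to $G(v)$, chosen by a fixed rule.

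At the start of period $t$, let $\lambda_t$ be the highest level of a pin at a neighbor of $v_t$, or $-1$ if there is none. The period has three stages.
\begin{enumerate}
\item Suppose that there are fewer than $4k$ pins and $\lambda_t<h$. Then, with probability $1/\theta_{\lambda_t+1}$, create a pin of level $\lambda_t+1$ at $v_t$, with a fair random sign. Choose its fluxes by a fixed rule, using Lemma \ref{l:safe}.
\item Among the pins whose location $v$ has $\varphi_v(c_t)>0$, the one of highest level \emph{governs} the period.
\begin{itemize}
\item If its level is positive, draw $a_t$ with mean $\mu(v)+bu(v)$.
\item If its level is $0$, draw $a_t$ with mean $\mu(v)$ in the period of its creation, and play $a(v)$ in later periods.
\item If no pin governs, draw $a_t$ with mean $\mu(c_t)$ when $c_t$ is within $3\delta$ of a pin, and with mean $0$ otherwise.
\end{itemize}
\item Delete all pins of level at most $J_t$.
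\end{enumerate}
Let $\mu_t$ be the mean of $a_t$ in stage 2. We note two properties.

(P1) A pin of level $j$ lives until the end of its $j$-block. When it is created, no neighbor has a pin of level $j$ or more. While it lives, no pin of level $j$ or less is created at a neighbor. In particular, the governing pin is unique, and each $v$ receives at most one pin of level $j$ in each $j$-block. Call a pin \emph{disturbed} if a higher pin is created at a neighbor during its life. An undisturbed pin at $v$ governs every period of its life in which $\varphi_v(c_t)>0$.

(P2) While a pin lives at a neighbor of $v$, the vector $G(v)$ does not change, and $(\mu_t-v)\cdot G(v)\ge1/2$ whenever $\varphi_v(c_t)>0$. Indeed, $(\mu_t-v')\cdot G(v')\ge1$, where $v'$ is $c_t$ or the location of the governing pin. This $v'$ is within $3\delta$ of the first pin, so $\|G(v')-G(v)\|=O(\delta_0)$.

\medskip\noindent\emph{(iii) Many pins are created.} Let $P_j$ be the expected number of pins of level $j$ that are created, and put $P:=\sum_{j<h}\tau_jP_j$. We claim that
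\begin{equation}\label{e:many}
P\ge\frac{k\tau}{2\beta^2}\qquad\text{and}\qquad\tau_hP_h\le P.
\end{equation}
The expected number of periods that start with fewer than $4k$ pins and have $\lambda_t=j-1$ is $\theta_jP_j$. Hence $\sum_j\theta_jP_j\le\tau$. A pin of level $j$ has expected life $\tau_j\le k\theta_j$. So the expected number of periods that start with at least $4k$ pins is at most $\tau/4$.

Let $T^*$ be the expected number of periods with $\lambda_t\ge h-1$. In each period put $z_v=G(v)$ at the neighbors of the pins of level at least $h-1$ that are present at its start, and $z_v=0$ elsewhere. The expected number of changes of $z$ is at most $P_{h-1}+P_h+\tau/\tau_{h-1}=O(\tau/\beta^{h-1})$. Apply (\ref{e:cycle}) between changes, and use (P2). This gives
\[
2^{-m-1}T^*\le\eta\tau+O(|\cS|\tau/\beta^{h-1})=O(\eta\tau),
\]
so $T^*\le\tau/4$. It follows that $\sum_{j<h}\theta_jP_j\ge\tau/2$ and $\theta_hP_h\le\tau/4$. Since $\tau_j\ge k\theta_j/\beta^2$, with equality for $j=h$, we get (\ref{e:many}).

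\medskip\noindent\emph{(iv) Uncertain debts can be exploited.} In steps (iv)--(vi), all distributions and information quantities are conditional on the clock. The totals $U_j$, $\mathcal I_j$, $M_j$, and $P_j'$ defined below are then averaged over the clock.

The \emph{configuration} after period $t$ consists of the state $x_t$ of the automaton and the list of pins. The configurations form a Markov chain. The blocks form a tree with root $[1,T]$, in which the children of a $j$-block are the $(j-1)$-blocks inside it.

Going down the tree, we attach a \emph{record} $Z_I$ to every block $I$. The root has an empty record. Any other record starts with the record of the parent, followed by the configurations at both ends of all the parent's children. A point $v$ is \emph{available} at $I$ if no proper ancestor of $I$ has used it, in the sense defined next.

If $I$ is a short $j$-block with $j<h$, go through the available points $v$ in a fixed order, and do the following.
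\begin{itemize}
\item Put $X:=D_v(I)$. With fresh randomness, draw $X'$ from the conditional distribution of $X$ given the record so far.
\item Let $q\in\mathbb Z^m$ be $(X-X')/r_j$, with each coordinate rounded toward zero.
\item If $q\ne0$, say that $I$ \emph{uses} $v$. Let $i$ be the first index with $q_i\ne0$, and draw $\xi\in\{\pm1\}^m$ uniformly subject to $\xi_i=\operatorname{sign}q_i$.
\item Append the \emph{report} $(X',q,\xi)$ to the record, omitting $\xi$ if $q=0$.
\end{itemize}
For every available $v$, the record thus provides an estimate $y_v:=X'+r_jq$ with
\begin{equation}\label{e:est}
\|y_v-D_v(I)\|\le\sqrt m\,r_j .
\end{equation}
Let $U_j$ be the expected total number of uses by $j$-blocks, with $U_h=0$. We claim that
\begin{equation}\label{e:gain}
\sum_jr_jU_j=O(\eta\tau).
\end{equation}

Given the record so far, $X$ and $X'$ are exchangeable. Hence $\xi$ is uniform conditionally on $q\ne0$, and
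\begin{equation}\label{e:sym}
\E[\xi\cdot X;\,q\ne0]=\tfrac12\E\big[|X_i-X_i'|;\,q\ne0\big]\ge\tfrac12r_j\Pr(q\ne0).
\end{equation}

We now construct a new path of the automaton. Draw independent uniform vectors $z_v\in\{\pm1\}^m$. Generate new records down the tree, each item from its original conditional distribution given the earlier items of the same record. Siblings share their inherited items, and from then on use independent randomizations. To generate a report at $v$, first decide whether $q\ne0$. If so, set $\xi:=z_v$ and draw the rest of the report conditionally on this value. Finally, draw the play within each $0$-block from its original conditional distribution given the record of that block.

Along one branch of the tree, each $z_v$ is consulted at most once. By induction down the branch, the record and the play of its $0$-block have their original joint distribution. Moreover $z_v=\xi$ at the points used on the branch, while the other $z_v$ are conditionally uniform.

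Adjacent $0$-blocks agree on the configuration between them. So the pieces fit together into a path of the automaton. The expected contribution of any one period to $\sum_vz_v\cdot D_v([1,T])$ depends only on the branch of that period. Summing over the periods, the expected total equals the sum of the left sides of (\ref{e:sym}) over all reports. Now (\ref{e:cycle}) gives (\ref{e:gain}), because $|\cS|\le\eta\tau$.

\medskip\noindent\emph{(v) An upper bound on information.} Fix $j<h$. Let $\cH_t$ be the history of play up to period $t$, including the pins but not the reports. For a short $j$-block $I=(s,t]$ put
\[
\cH_I^-:=\cH_s,\qquad\cH_I^+:=\cH_{\max\{s,\,t-\tau_j/2\}}.
\]
Let $\mathcal I_j$ be the expected sum of $\II(Z_I;\cH_I^+\mid\cH_I^-)$ over the short $j$-blocks, and let $M_j$ be the expected sum of $\II(x_t;\cH_I^+\mid\cH_I^-)$. We claim that
\begin{gather}
\mathcal I_j\le M_j+O(\ell)\Big(\sum_{i\ge j}U_i+\sum_{i>j}P_i\Big)+O(\tau/\tau_j),\label{e:infoup}\\
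\sum_{j<h}\tau_jM_j\le\tau M.\label{e:mem}
\end{gather}
We use an elementary estimate. If a variable has at most $n'$ nonzero values and is nonzero with probability $p$, then for any $n''\ge1$ its entropy is at most
\begin{equation}\label{e:ent}
p\log(en'/p)\le p\log(en'n'')+1/n''.
\end{equation}

Let $B$ be the list of configurations at the ends of all $j$-blocks. Let $Y$ be the list of all reports of blocks of level at least $j$, in top-down order. Each $Z_I$ is a function of $(B,Y)$. By the chain rule, applied also to the disjoint blocks,
\[
\sum_I\II(Z_I;\cH_I^+\mid\cH_I^-)\le\sum_I\II(B;\cH_I^+\mid\cH_I^-)+\II(Y;\cH_T\mid B).
\]

Expand the last term report by report. Given $B$ and the earlier reports, $X'$ is independent of $\cH_T$, and $\xi$ adds no information once $q$ is known. So each report contributes at most $\HH(q)$, where we put $q=0$ at unavailable points. In a short block, $q$ has $n^{O(1)}$ values. By (\ref{e:ent}) with $n''=N$, the expected total is at most $O(\ell)\sum_{i\ge j}U_i+\sum_{i\ge j}\tau/\tau_i$.

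In the term for $I=(s,t]$, the Markov property lets us replace $B$ by the configuration after $t$. That term is therefore at most $\II(x_t;\cH_I^+\mid\cH_I^-)$ plus the entropy of the list of pins given $\cH_I^-$. All pins of level at most $j$ have just been deleted. So the list is determined by $\cH_I^-$ and the set of pins of level above $j$ created in $I$. There are $n^{O(1)}$ possible pins. Apply (\ref{e:ent}) to the indicator of each, with $n''$ equal to their number. The entropy of the set is then at most $1$ plus $O(\ell)$ times its expected size. This proves (\ref{e:infoup}).

For (\ref{e:mem}), let histories at nonpositive times be empty, and for $t\le T$ put
\[
f_j(t):=\HH(x_t\mid\cH_{t-\alpha\tau_j})-\HH(x_t\mid\cH_{t-\tau_j/2})\ge0.
\]
If a short $j$-block $I$ ends at $t$, then $\II(x_t;\cH_I^+\mid\cH_I^-)\le f_j(t)$. Since $\beta\ge2\alpha$, the intervals $(t-\alpha\tau_j,t-\tau_j/2]$ for different $j$ are disjoint. Hence $\sum_jf_j(t)\le\HH(x_t)\le M$.

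Both $f_j(t)$ and the event $t\le T$ depend only on $J_1,\dots,J_{t-1}$. Independently of these, a $j$-block ends at $t$ with probability $1/\tau_j$. So $\tau_jM_j\le\E\sum_{t\le T}f_j(t)$, and summing over $j$ gives (\ref{e:mem}).

\medskip\noindent\emph{(vi) A lower bound on information.} Call a pin of level $j$ \emph{early} if it is created at least $\tau_j/2$ periods before the end of its $j$-block. Let $P_j'$ be the expected number of early pins of level $j$ created in short $j$-blocks at available points. With $P_{-1}:=0$, we claim that for $j<h$
\begin{equation}\label{e:infolow}
P_j'=O\Big(\mathcal I_j+\beta^{-2}P_{j-1}+\sum_{i>j}P_i+\tau/\tau_j\Big).
\end{equation}
The reason is that the record lets us guess the random choice made at the creation of most of these pins.

Fix a short $j$-block $I=(s,t]$ and the history $\cH_I^-$. Fix also an arbitrary value $Z$ of the record, which specifies available points and estimates $y_v$. An \emph{opportunity} is a period $t'\in(s,t-\tau_j/2]$ that starts with fewer than $4k$ pins, in which $\lambda_{t'}=j-1$ and $v:=v_{t'}$ is available. Put $\Delta:=y_v-D_v((s,t'))$. For a large constant $\gamma$, the opportunity is \emph{near} if $j\ge1$ and $\|\Delta\|\le\gamma r_j$.

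At the other opportunities, define a creation to be \emph{consistent} as follows.
\begin{itemize}
\item For $j\ge1$: its sign is that of $\Delta\cdot u(v)$, where $0$ counts as positive. This has probability $1/2$.
\item For $j=0$: with $u'$ a unit vector orthogonal to $a(v)-v$, chosen by a fixed rule,
\[
\big|\varphi_v(c_{t'})(a_{t'}-v)\cdot u'-\Delta\cdot u'\big|\le\sqrt m\,r_0 .
\]
The values of $a\cdot u'$ on $A_0$ spread over at least $12\sqrt m$, so some action violates this. Thus consistency has probability at most $1-p_0$.
\end{itemize}

Put $\kappa:=p_0/2$. Let $\Phi(Z,\cH_I^+)$ be the product of the following factors:
\begin{itemize}
\item $1+\kappa$ for each consistent creation, and $1/2$ for each inconsistent one;
\item $e^{-\kappa/\theta_j}$ for each near opportunity, and in addition $1+\kappa$ if a pin is created there.
\end{itemize}
The factor of each period has conditional mean at most $1$. Hence $\E[\Phi(Z,\cH_I^+)\mid\cH_I^-]\le1$ for every fixed $Z$. By the Donsker--Varadhan inequality, the true record satisfies
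\begin{equation}\label{e:dv}
\E\log\Phi(Z_I,\cH_I^+)\le\II(Z_I;\cH_I^+\mid\cH_I^-).
\end{equation}
It remains to bound the left side from below.

Let $j=0$. After the period of its creation, an undisturbed pin adds only multiples of $a(v)-v$ to the debt at $v$. By (\ref{e:est}), its creation is consistent.

Let $j\ge1$. With probability at least $1-n^{-3m}$, for every $v$ and every subinterval $I'\subseteq I$, with load $\rho$ at $v$,
\begin{equation}\label{e:noise}
\Big\|\sum_{t'\in I'}\varphi_v(c_{t'})(a_{t'}-\mu_{t'})\Big\|\le\rho/4+r_j .
\end{equation}
To see this, fix $v$, a starting period, a coordinate $i$, and a sign. By Hoeffding's lemma and $\varphi_v^2\le\varphi_v$, the process
\[
\exp\Big(\zeta\sum_{t'}\varphi_v(c_{t'})\big[\pm(a_{t'}-\mu_{t'})_i-1/(4\sqrt m)\big]\Big)
\]
is a supermartingale for a small constant $\zeta>0$. It ever exceeds $e^{\zeta r_j/\sqrt m}$ with probability at most $e^{-\zeta r_j/\sqrt m}$. There are $O(N\alpha\tau_j)$ such processes, so a union bound gives (\ref{e:noise}) when $\beta_0$ is large.

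When (\ref{e:noise}) fails, there are still at most $N$ creations, and $\log\Phi\ge-O(N+\alpha k)$. This event therefore costs $O(1)$ in expectation. Assume now that (\ref{e:noise}) holds.

Consider an undisturbed pin with sign $b$, created at an opportunity $t'$ that is not near. Let $\rho$ be the load at $v$ in $[t',t]$. By (\ref{e:mu}), (\ref{e:est}), and (\ref{e:noise}),
\[
\big\|\Delta-\rho\,(\sigma(v)G(v)+bu(v))\big\|\le\rho/4+(1+\sqrt m)r_j .
\]
As $\|\Delta\|>\gamma r_j$ and $\gamma$ is large, we get $\rho>2(1+\sqrt m)r_j$. Hence $b\,\Delta\cdot u(v)>0$, and the creation is consistent.

Next consider the near opportunities at one point $v$ within one $(j-1)$-block. From the first of them to the last, a pin of level $j-1$ lives at a neighbor of $v$. Let $\rho$ be the load at $v$ from the first up to, but excluding, the last. By (P2) and (\ref{e:noise}), the debt at $v$ advances by at least $\rho/4-r_j$ in direction $G(v)$. By nearness it moves by at most $2\gamma r_j$. So $\rho=O(r_j)$, and there are $O(r_j)$ such opportunities. The total number of near opportunities in $I$ is thus $O(r_j)$ times the number of pins of level $j-1$ created in $I$. Note that $r_j/\theta_j\le\beta^{-2}$.

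Finally, for every $j$, each higher pin created in $I$ disturbs at most $3^m$ pins of level $j$. We have shown that every pin counted by $P_j'$ contributes $\log(1+\kappa)$ to $\log\Phi$, apart from the losses just listed. Substituting in (\ref{e:dv}) and summing over the blocks gives (\ref{e:infolow}).

\medskip\noindent\emph{(vii) Conclusion.} The future of the clock is independent of the past, so a new pin is early with probability at least $1/2$. A $j$-block fails to be short with probability at most $e^{-\alpha}\le1/N$, and it contains at most $N$ creations of level $j$. Thus
\[
P_j/2\le P_j'+\tau/\tau_j+P_j'',
\]
where $P_j''$ is the expected number of early pins of level $j$ at unavailable points.

To bound $P_j''$, suppose that an $i$-block $I$ uses $v$. To each early pin of level $j<i$ created at $v$ in a period $t'\in I$, assign the interval $(t'+\tau_j/4,\,t'+\tau_j/2]\subseteq I$. These intervals are disjoint. Indeed, a later pin at $v$ of level at most $j$ is created after this one is deleted, and a later pin of higher level has an interval that starts after $t'+\tau_{j+1}/4\ge t'+\tau_j/2$. Since $I$ is short,
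\[
\sum_j\tau_jP_j''\le4\alpha\sum_i\tau_iU_i .
\]

Now combine these bounds with (\ref{e:infolow}) and (\ref{e:infoup}), multiply by $\tau_j$, sum over $j<h$, and use (\ref{e:mem}). Since $\tau_j$ is geometric with ratio $\beta$, we obtain
\[
P\le O(\ell/\beta)(P+\tau_hP_h)+O(\ell)\sum_i\tau_iU_i+O(\tau M+\tau h).
\]
Fix $\beta_0$ so large that, by (\ref{e:many}), the first term is at most $P/2$. By (\ref{e:gain}), $\sum_i\tau_iU_i=O(k\eta\tau)$. Using (\ref{e:many}) again and dividing by $\tau$,
\[
k/\ell^2=O(\ell k\eta+M+\ell).
\]
By the choice of $n$, the quantity $\eta\ell^3$ is as small as we wish. Therefore $M=\Omega(k/\ell^2)=\Omega(n^{m-1}/\ell^2)$.
\end{proof}

\section{Nash Equilibrium Dynamics}\label{s:nash}

In \emph{smooth calibrated learning}, all players of a finite game run the same deterministic smoothly calibrated procedure to forecast the action combination. Each then plays a Lipschitz approximate best reply to the forecast.

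Foster and Hart (2018, Theorem 15) prove the following. Fix the action sets, a bound on the payoffs, and $\eps>0$. For suitable parameters, any such dynamic is uncoupled and, in every game with these action sets and this payoff bound, almost surely the periods in which the mixed actions form a Nash $\eps$-equilibrium have lower density at least $1-\eps$.

With their procedure, the players must remember past forecasts, or else an artificial player must announce them; see their Remark (e). Neither is needed.

\begin{corollary}
The same conclusion holds for a smooth calibrated learning dynamic that is stationary and has finite recall. That is, each player's mixed action is a fixed function of his own payoff function and the last $R$ action combinations.
\end{corollary}

\begin{proof}
Use the procedure of Section \ref{s:window}, which works in every dimension, in the affine hull of the set of mixed-action combinations.
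\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:field}]
We use Hopf's theorem: maps from the $(m-1)$-sphere to itself are homotopic if and only if they have the same degree. In particular, those of degree $0$ extend to the ball. By approximation, Lipschitz maps admit Lipschitz homotopies and extensions.

For each integer $d$ with $|d|\le2$, fix a Lipschitz map of degree $d$ from an $(m-1)$-dimensional cube to the unit sphere of $\R^m$ that equals $g_0$ on the boundary. For $d=0$ take the constant map. On each face, define $G$ as a rescaled copy of one of these maps, selected by the flux. Choose the signs so that the degree of $G$ on the boundary of each cube is $(-1)^m$ times its net inflow.

On a cube other than the sink this degree is $0$, so $G$ extends inside as a unit field. Fix one extension for each of the finitely many patterns of fluxes, constant for the zero pattern. On the sink, extend $G$ homogeneously from the center. The result is $O(n)$-Lipschitz on $[-1,1]^m$.

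On the boundary of $[-1,1]^m$, the map $G$ equals $g_0$ except on the outer face of the entrance, and it has degree $(-1)^m$. On the boundary of $[-t,t]^m$, as $t$ goes from $1$ to $2$, dilate the pattern on that face at constant speed until it fills the whole facet. This is $O(n)$-Lipschitz. The map reached at $t=2$ does not depend on $n$, and has the same degree as $-c/\|c\|$. Join the two by a fixed homotopy for $2\le t\le3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:safe}]
Let $F'$ be the set of cubes of the position together with the additional cube. There are at most $5^{2m}$ ways to assign fluxes to the faces of that cube. For one of them, the set $U$ of cubes feasible for the extended position satisfies $|U|\ge(n^m/2-1)/5^{2m}$. We show that in fact $|U|>n^m/2$.

Call a face \emph{free} if it belongs to no cube of $F'$. Let $f$ be a flow that agrees with the extended position, with sink $p\in U$. Then $U$ is exactly the set of cubes reachable from $p$ through free faces on which $f<2$ in the direction of travel. Indeed, adding one unit along such a path moves the sink to its end. Conversely, if $f'$ agrees with the extended position and has sink $p'$, then $f'-f$ carries one unit from $p$ to $p'$. So there is a path from $p$ to $p'$ along which $f'>f$.

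It follows that every free face leaving $U$ carries flux $2$ outward. Since $U$ contains the sink, its net outflow to the other cubes is at most $0$. So the boundary of $U$ has no more free faces than nonfree ones, and hence at most $4m|F'|$ faces in all.

Suppose that $|U|\le n^m/2$. Join each cube of $U$ to each cube outside $U$ by adjusting the coordinates in order. Each face is crossed by at most $n^{m+1}$ of these paths, so the boundary of $U$ has at least $|U|/(2n)$ faces. Thus $|U|\le8mn|F'|$. For small $\gamma_m$ and large $n$, this contradicts the lower bound on $|U|$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin1.8em\itemindent-1.8em\itemsep0pt}
\item Arunachaleswaran, E. R., N. Collina, A. Roth, and M. Shi (2025), ``An Elementary Predictor Obtaining $2\sqrt T+1$ Distance to Calibration,'' \emph{SODA}.
\item Chen, X. and X. Deng (2008), ``Matching Algorithmic Bounds for Finding a Brouwer Fixed Point,'' \emph{Journal of the ACM} 55.
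\item Cole, R. and U. Vishkin (1986), ``Deterministic Coin Tossing with Applications to Optimal Parallel List Ranking,'' \emph{Information and Control} 70.
\item Foster, D. P. and S. Hart (2018), ``Smooth Calibration, Leaky Forecasts, Finite Recall, and Nash Dynamics,'' \emph{Games and Economic Behavior} 109; arXiv:2210.07152.
\item Foster, D. P. and S. Hart (2021), ``Forecast Hedging and Calibration,'' \emph{Journal of Political Economy} 129.
\item Foster, D. P. and R. V. Vohra (1998), ``Asymptotic Calibration,'' \emph{Biometrika} 85.
\item Goldberg, A. V., S. A. Plotkin, and G. E. Shannon (1988), ``Parallel Symmetry-Breaking in Sparse Graphs,'' \emph{SIAM Journal on Discrete Mathematics} 1.
\item Hazan, E. and S. M. Kakade (2012), ``(Weak) Calibration Is Computationally Hard,'' \emph{COLT}.
\item Hirsch, M. D., C. H. Papadimitriou, and S. A. Vavasis (1989), ``Exponential Lower Bounds for Finding Brouwer Fixed Points,'' \emph{Journal of Complexity} 5.
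\item Ji, K. and Q. Gu (2026), ``A Matching Lower Bound for Online Smooth Calibration,'' arXiv:2611.16097.
\item Kakade, S. M. and D. P. Foster (2004), ``Deterministic Calibration and Nash Equilibrium,'' \emph{COLT}.
\item Krieger, W. (1982), ``On the Subsystems of Topological Markov Chains,'' \emph{Ergodic Theory and Dynamical Systems} 2.
\item Lehrer, E. and E. Solan (2009), ``Approachability with Bounded Memory,'' \emph{Games and Economic Behavior} 66.
\item Mannor, S., J. S. Shamma, and G. Arslan (2007), ``Online Calibrated Forecasts: Memory Efficiency versus Universality for Learning in Games,'' \emph{Machine Learning} 67.
\item Mehlhorn, K., R. Sundar, and C. Uhrig (1997), ``Maintaining Dynamic Sequences under Equality Tests in Polylogarithmic Time,'' \emph{Algorithmica} 17.
\item Oakes, D. (1985), ``Self-Calibrating Priors Do Not Exist,'' \emph{Journal of the American Statistical Association} 80.
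\item Peng, B. and A. Rubinstein (2023), ``Near Optimal Memory-Regret Tradeoff for Online Learning,'' arXiv:2303.01673.
\item Qiao, M. and L. Zheng (2024), ``On the Distance from Calibration in Sequential Prediction,'' arXiv:2402.07458.
\item Schneider, J. and K. Vodrahalli (2024), ``Online Learning with Bounded Recall,'' \emph{ICML}.
\item Seymour, P. D. and R. Thomas (1993), ``Graph Searching and a Min-Max Theorem for Tree-Width,'' \emph{Journal of Combinatorial Theory B} 58.
\item Srinivas, V., D. P. Woodruff, Z. Xu, and S. Zhou (2022), ``Memory Bounds for the Experts Problem,'' arXiv:2204.09837.
\item Vovk, V. (2007), ``Non-Asymptotic Calibration and Resolution,'' \emph{Theoretical Computer Science} 387.
\end{list}

\end{document}
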